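\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,mathrsfs,bbm,esint}
\usepackage[left=3.4cm,right=3.4cm,top=3.3cm,bottom=3cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{openquestion}[theorem]{Open Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\lebe}{\mathrm{L}}
\newcommand{\sobo}{\mathrm{W}}
\newcommand{\hold}{\mathrm{C}}
\newcommand{\Bes}{\dot{\mathrm{B}}}
\newcommand{\Tri}{\dot{\mathrm{F}}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\sym}{sym}
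\DeclareMathOperator{\dev}{dev}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Korn-Maxwell-Sobolev inequalities in critical scales]{Limiting Korn-Maxwell-Sobolev Inequalities in Critical Lorentz, Besov and Triebel-Lizorkin Scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate a field by an algebraic part of it and the $\lebe^{1}$-norm of a general incompatibility. Under the sharp cancellation condition, the estimate holds in the critical Lorentz, Besov and Triebel-Lizorkin spaces of every order, including the endpoint indices. The main tool is a strong Bourgain-Brezis estimate for arbitrary cocancelling operators in all of these spaces, which we prove by hole-filling and a stopping time argument. We also treat John domains without boundary conditions.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Korn-Maxwell-Sobolev inequalities}
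In plasticity and in the theory of dislocations one meets matrix fields which are not gradients, together with energies which see only a part of them. Korn's inequality is then unavailable, and its substitutes involve the curl of the field. For a linear map $A$ on $\R^{3\times3}$, $1\leq t<3$ and $t^{*}=\frac{3t}{3-t}$, \textsc{Gmeineder \& Spector} \cite[Thm.~1.1]{GS} proved that
\begin{align}\label{eq:GS}
\|F\|_{\lebe^{t^{*}}}\leq c\big(\|A[F]\|_{\lebe^{t^{*}}}+\|\curl F\|_{\lebe^{t}}\big),\qquad F\in\hold_{c}^{\infty}(\R^{3};\R^{3\times3}),
\end{align}
holds precisely if $u\mapsto A[Du]$ is elliptic. They also gave Lorentz and fractional versions. The case $t=1$ depends on the fact that $\curl F$ is solenoidal; see also \cite{CG}, and \cite{GLN1} for other dimensions.

Applications call for other incompatibilities, such as $\dev\sym\curl$ \cite{LMN}. Let therefore $n\geq2$, let $A\colon V\to\widetilde V$ be linear, and let $\B=\sum_{|\kappa|=k}B_{\kappa}\partial^{\kappa}$ be a constant coefficient operator of order $k\geq1$ on $\R^{n}$ from $V$ to $W$, with symbol $\B[\xi]=\sum_{|\kappa|=k}\xi^{\kappa}B_{\kappa}$. One calls $\B$ \emph{reduced elliptic} if
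\begin{align}\label{eq:RE}
\ker A\cap\ker\B[\xi]=\{0\}\qquad\text{for all }\xi\in\R^{n}\setminus\{0\},
\end{align}
and \emph{reduced cancelling} if
\begin{align}\label{eq:RC}
\bigcap_{\xi\in\R^{n}\setminus\{0\}}\B[\xi](\ker A)=\{0\}.
\end{align}
For $1<t<n$, the analogue of \eqref{eq:GS} is equivalent to \eqref{eq:RE} by \textsc{Gmeineder, Lewintan \& Neff} \cite{GLN2}. For $t=1$, \textsc{Gmeineder, Lewintan \& Van Schaftingen} \cite[Thm.~3.1]{GLVS} showed that \eqref{eq:RE} and \eqref{eq:RC} together are equivalent to
\begin{align}\label{eq:GLVS}
\|D^{k-1}F\|_{\lebe^{\frac{n}{n-1}}}\leq c\big(\|D^{k-1}A[F]\|_{\lebe^{\frac{n}{n-1}}}+\|\B F\|_{\lebe^{1}}\big),\qquad F\in\hold_{c}^{\infty}(\R^{n};V).
\end{align}

\subsection{Inequalities in the critical scales}
Inequality \eqref{eq:GLVS} concerns a single space. Its fractional versions are obtained in \cite[\S3.2]{GLVS} only if $\B$ has constant rank and is cancelling on all of $V$. In that case $\B F$ obeys a differential constraint, so that the estimates of \cite{VS,Sto1} apply. This covers the curl on $\R^{3}$, but neither the curl on $\R^{2}$ nor $\dev\sym\curl$ on $\R^{3}$. As is pointed out in \cite{GLVS}, the general case requires strong Bourgain-Brezis estimates which were not available. We prove these estimates and remove the additional hypotheses.

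Let $(\Delta_{\nu})_{\nu\in\Z}$ be a homogeneous Littlewood-Paley decomposition. For $s\in\R$, $1<p<\infty$ and $1\leq q,r\leq\infty$ put, as in \cite{ST},
\begin{align*}
\|u\|_{\Bes^{s}_{q}[\lebe^{p,r}]}:=\big\|(2^{\nu s}\Delta_{\nu}u)_{\nu}\big\|_{\ell^{q}(\lebe^{p,r})},\qquad
\|u\|_{\Tri^{s}_{q}[\lebe^{p,r}]}:=\big\|(2^{\nu s}\Delta_{\nu}u)_{\nu}\big\|_{\lebe^{p,r}(\ell^{q})}.
\end{align*}
For $r=p$ these are the Besov and Triebel-Lizorkin norms. For $m\in\mathbb{N}_{0}$, the norm of $\Tri^{m}_{2}[\lebe^{p,r}]$ is equivalent to the Lorentz norm $\|D^{m}u\|_{\lebe^{p,r}}$. Our main result reads as follows.

\begin{theorem}[Korn-Maxwell-Sobolev I]\label{thm:main}
Let $0<\alpha<n$, $p=\frac{n}{n-\alpha}$ and $1\leq q,r\leq\infty$. Let $X^{s}$ denote either $\Bes^{s}_{q}[\lebe^{p,r}]$ with $q<\infty$, or $\Tri^{s}_{q}[\lebe^{p,r}]$ with $r<\infty$. If $\B$ is reduced elliptic, then the following are equivalent:
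\begin{enumerate}[\rm(a)]
\item $\B$ is reduced cancelling.
\item There is $c>0$ such that
\begin{align}\label{eq:main}
\|F\|_{X^{k-\alpha}}\leq c\big(\|A[F]\|_{X^{k-\alpha}}+\|\B F\|_{\lebe^{1}}\big)\qquad\text{for all }F\in\hold_{c}^{\infty}(\R^{n};V).
\end{align}
\end{enumerate}
In the excluded spaces $\Bes^{s}_{\infty}[\lebe^{p,r}]$ and $\Tri^{s}_{q}[\lebe^{p,\infty}]$, reduced ellipticity alone implies \eqref{eq:main}. If $\alpha<\frac{n}{n-1}$, then reduced ellipticity is necessary for \eqref{eq:main}.
\end{theorem}

One recovers \eqref{eq:GLVS} from the $\Tri$-scale with $\alpha=1$, $q=2$ and $r=p$. Taking $r=1$ instead, we may replace $\lebe^{\frac{n}{n-1}}$ by $\lebe^{\frac{n}{n-1},1}$ on both sides. Further instances are listed in Section~\ref{sec:variations}.

A homogeneous operator $\LL=\sum_{|\kappa|=\ell}L_{\kappa}\partial^{\kappa}$ from $W$ to $Z$ is \emph{cocancelling} if $\bigcap_{\xi\neq0}\ker\LL[\xi]=\{0\}$ \cite{VS}. Theorem~\ref{thm:main} is a consequence of the next result.

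\begin{theorem}[Strong Bourgain-Brezis estimate]\label{thm:BB}
Let $\LL$ be cocancelling of order $\ell$, and let $0<\alpha<n$, $p=\frac{n}{n-\alpha}$ and $1\leq q,r\leq\infty$. Then there is $c>0$ such that all $f\in\lebe^{1}(\R^{n};W)$ satisfy
\begin{align}
\|f\|_{\Bes^{-\alpha}_{q}[\lebe^{p,r}]}&\leq c\big(\|f\|_{\lebe^{1}}+\|\LL f\|_{\Bes^{-\alpha-\ell}_{q}[\lebe^{p,r}]}\big),\label{eq:BBB}\\
\|f\|_{\Tri^{-\alpha}_{1}[\lebe^{p,r}]}&\leq c\big(\|f\|_{\lebe^{1}}+\|\LL f\|_{\Tri^{-\alpha-\ell}_{\infty}[\lebe^{p,r}]}\big).\label{eq:BBF}
\end{align}
\end{theorem}

Note that \eqref{eq:BBF} has the strongest $\Tri$-norm on the left and the weakest on the right. It therefore holds with any index $q$ on both sides.

For $\LL f=0$, Theorem~\ref{thm:BB} is contained in the work of \textsc{Stolyarov} \cite{Sto1}, which extends \cite{VS}. For $\LL f\neq0$, the estimate in $\dot{\sobo}^{-1,\frac{n}{n-1}}$ is due to \textsc{Bourgain \& Brezis} \cite{BB} and \textsc{Van Schaftingen} \cite[Thm.~9.2]{VS}. Other spaces have been studied for the codifferential on $l$-forms, in the dual form of Corollary~\ref{cor:dual} below. After \cite{Mazya,BMR}, \textsc{Bousquet, Russ, Wang \& Yung} \cite{BRWY} treated $\Tri^{\alpha}_{p',q'}$ for $n<p'+l$, and \textsc{Curc\u{a}} \cite{Curca} treated certain real interpolation spaces for the divergence equation. Very recently, \textsc{Ars\'enio} \cite{Ars1,Ars2} reached $\Bes^{\alpha}_{p',q'}$ for $q'\leq p'\leq2$ and $\Tri^{\alpha}_{p',q'}$ for $p'\leq q'\leq2$, and \textsc{Dai} et al.\ \cite{Dai} reached all Sobolev spaces $\Tri^{\alpha}_{p',2}$. The papers \cite{Ars2,Dai} build on the $\Phi$-inequalities of \cite{Sto2}. Theorem~\ref{thm:BB} contains these Besov and Triebel-Lizorkin ranges. To our knowledge, the full range of $q$, the full range of Lorentz indices $r$, and the extension to all cocancelling operators in these scales are new.

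Our proof does not use $\Phi$-inequalities. From \cite{ASW,Sto1} we take the idea of telescoping the $\lebe^{1}$-norms of successive mollifications and of organising the scales in a tree. The monotonicity formula and compactness argument of \cite{Sto1} are replaced by a one-step inequality which tolerates $\LL f\neq0$. It comes from the hole-filling device of \textsc{Widman} \cite{Widman}, applied with the polynomial test functions of \cite{VS}. The passage from Theorem~\ref{thm:BB} to Theorem~\ref{thm:main} follows \cite{GLVS}.

Section~\ref{sec:main} contains the proofs of both theorems and some variations. In Section~\ref{sec:second} we drop the boundary conditions and work on John domains. The appendix records the Littlewood-Paley facts that we use.

\section*{Notation}
The spaces $V,\widetilde V,W,Z$ are finite dimensional and euclidean. Norms are taken over $\R^{n}$ unless a domain is indicated. Cubes are parallel to the axes, $\rho_{Q}$ is the side length of $Q$, and $\lambda Q$ is its concentric dilate. We put $I:=(-\frac12,\frac12)^{n}$ and $\omega_{\rho}(x):=\rho^{-n}(1+|x|/\rho)^{-n-1}$.

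We write $M$ for the uncentred maximal operator over cubes and $M_{\sigma}h:=(M|h|^{\sigma})^{1/\sigma}$. It is bounded on $\lebe^{p,r}$ for $1\leq\sigma<p<\infty$. We shall use the duality of $\lebe^{p,r}$ and $\lebe^{p',r'}$ as associate spaces, the embedding $\lebe^{p,r}\hookrightarrow\lebe^{p,\infty}$, and Kolmogorov's inequality
\begin{align}\label{eq:Kolmogorov}
\Big(\fint_{Q}|h|^{\sigma}\dif x\Big)^{1/\sigma}\leq c\,|Q|^{-1/p}\|h\|_{\lebe^{p,\infty}},\qquad1\leq\sigma<p.
\end{align}
We normalise $\widehat u(\xi)=\int u(x)e^{-\mathrm{i}x\cdot\xi}\dif x$. Moreover, $\Delta_{\nu}u=\varphi_{\nu}*u$ with $\widehat{\varphi_{\nu}}=\widehat\varphi(2^{-\nu}\cdot)$, where $\widehat\varphi\geq0$ is smooth, radial and supported in $\{\frac12\leq|\xi|\leq2\}$, and $\sum_{\nu}\widehat{\varphi_{\nu}}=1$ off the origin. We set $\widetilde\Delta_{\nu}:=\Delta_{\nu-1}+\Delta_{\nu}+\Delta_{\nu+1}$. Finally, $\mathcal X$ stands for $\ell^{q}(\lebe^{p,r})$ or $\lebe^{p,r}(\ell^{q})$, and $X^{s}$ for the corresponding $\Bes$- or $\Tri$-space. Unless stated otherwise, all $1\leq q,r\leq\infty$ are allowed.

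\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
\subsection{The strong Bourgain-Brezis estimate}
Throughout this subsection, $\LL$, $\alpha$ and $p$ are as in Theorem~\ref{thm:BB}. Cocancellation is used only in the following lemma.

\begin{lemma}[Hole-filling]\label{lem:hole}
There are $\theta\in(0,1)$, $c>0$ and $\Psi\in\hold_{c}^{\infty}(I;\mathscr L(Z;W))$ with the following property. If $G\in\hold^{\infty}(\R^{n};W)$ and $d:=\one_{I}*|G|-|\one_{I}*G|$, then
\begin{align*}
\int_{\frac12I}|G|\dif x\leq\theta\int_{2I}|\one_{I}*G|\dif x+c\int_{2I}d\dif x+c\,\Big|\int_{\R^{n}}\Psi\,\LL G\dif x\Big|.
\end{align*}
\end{lemma}

\begin{proof}
Put $S:=\frac12I$. Since $\bigcap_{\kappa}\ker L_{\kappa}=\{0\}$, there are $K_{\kappa}\in\mathscr L(Z;W)$ with $\sum_{\kappa}K_{\kappa}L_{\kappa}=\mathrm{Id}_{W}$. Choose $\chi\in\hold_{c}^{\infty}(I)$ with $\chi=1$ on $S$, and let
\begin{align*}
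\Psi(x):=(-1)^{\ell}\chi(x)\sum_{|\kappa|=\ell}\frac{x^{\kappa}}{\kappa!}K_{\kappa},\qquad\Theta:=(-1)^{\ell}\sum_{|\kappa|=\ell}(\partial^{\kappa}\Psi)L_{\kappa}.
\end{align*}
Then $\int\Psi\,\LL G=\int\Theta G$, and $\Theta=\mathrm{Id}_{W}$ on $S$. With $c_{0}:=\sup|\Theta|$ we get
\begin{align}\label{eq:hole1}
\Big|\int_{S}G\Big|\leq c_{0}\int_{I\setminus S}|G|+\Big|\int\Psi\,\LL G\Big|.
\end{align}
Clearly $d\geq0$. For $x\in S$ we have $S\subset x+I$, so the triangle inequality gives $d(x)\geq\int_{S}|G|-|\int_{S}G|$. Averaging over $x\in S$,
\begin{align}\label{eq:hole2}
\int_{S}|G|\leq\Big|\int_{S}G\Big|+2^{n}\int_{S}d.
\end{align}
We insert \eqref{eq:hole1} into \eqref{eq:hole2} and add $c_{0}\int_{S}|G|$ to both sides:
\begin{align*}
(1+c_{0})\int_{S}|G|\leq c_{0}\int_{I}|G|+2^{n}\int_{S}d+\Big|\int\Psi\,\LL G\Big|.
\end{align*}
Since $\int_{I}|G|\leq\int_{2I}\one_{I}*|G|=\int_{2I}(|\one_{I}*G|+d)$, the claim follows with $\theta=\frac{c_{0}}{1+c_{0}}$.
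\end{proof}

We now fix $f\in\lebe^{1}(\R^{n};W)$; no constant below depends on $f$. For $j\in\Z$ let
\begin{align*}
\rho_{j}:=8^{-j},\qquad\phi_{j}:=\rho_{j}^{-n}\one_{\rho_{j}I},\qquad\Phi_{j}:=\phi_{j}*\phi_{j+1}*\phi_{j+2}*\cdots.
\end{align*}
The infinite convolution $\Phi_{0}$ is an even probability density supported in $[-1,1]^{n}$. It is smooth, because its Fourier transform decays faster than any power, and $\Phi_{j}=\rho_{j}^{-n}\Phi_{0}(\cdot/\rho_{j})$. Put
\begin{align*}
f_{j}:=\Phi_{j}*f,\qquad d_{j}:=\phi_{j}*|f_{j+1}|-|f_{j}|.
\end{align*}
As $f_{j}=\phi_{j}*f_{j+1}$, we have $d_{j}\geq0$ and $\|d_{j}\|_{\lebe^{1}}=\|f_{j+1}\|_{\lebe^{1}}-\|f_{j}\|_{\lebe^{1}}$. Hence
\begin{align}\label{eq:telescope}
\sum_{j\in\Z}\|d_{j}\|_{\lebe^{1}}\leq\|f\|_{\lebe^{1}}.
\end{align}

Let $\D_{j}:=\{\rho_{j}(z+[0,1)^{n})\colon z\in\Z^{n}\}$ and $\D:=\bigcup_{j}\D_{j}$. The parent of $Q\in\D_{j}$ is the cube $Q^{\uparrow}\in\D_{j-1}$ containing it. For $Q\in\D_{j}$ and $i\geq0$ define
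\begin{gather*}
m(Q):=\int_{3Q}|f_{j}|,\qquad\delta(Q):=\int_{3Q}d_{j},\qquad\delta_{i}(Q):=\sum_{l=j}^{j+i-1}\int_{3Q}d_{l},\\
\gamma(Q):=\rho_{j}^{\ell}\sup_{y\in Q}\Big|\int_{\R^{n}}\Psi\Big(\frac{x-y}{\rho_{j}}\Big)\LL f_{j+1}(x)\dif x\Big|.
\end{gather*}
The next lemma says that, up to the errors $\delta$ and $\gamma$, the mass $m$ decays geometrically along each branch of $\D$, while its total over a generation does not grow.

\begin{lemma}\label{lem:tree}
For all $Q\in\D$, $R\in\D_{j}$ and $i\geq0$,
\begin{align}
m(Q)&\leq\theta\,m(Q^{\uparrow})+c\,\delta(Q^{\uparrow})+c\,\gamma(Q^{\uparrow}),\label{eq:decay}\\
\sum_{Q\in\D_{j+i},\,Q\subset R}m(Q)&\leq3^{n}\big(m(R)+\delta_{i}(R)\big).\label{eq:mass}
\end{align}
\end{lemma}

\begin{proof}
Let $Q\in\D_{j+1}$ have centre $y$. Then $3Q\subset y+\frac12\rho_{j}I$ and $y+2\rho_{j}I\subset3Q^{\uparrow}$. Apply Lemma~\ref{lem:hole} to $G=f_{j+1}(y+\rho_{j}\cdot)$, for which $\one_{I}*G=f_{j}(y+\rho_{j}\cdot)$ and $d=d_{j}(y+\rho_{j}\cdot)$. Multiplying by $\rho_{j}^{n}$ gives \eqref{eq:decay}.

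In \eqref{eq:mass} we may assume $i\geq1$. The cubes $3Q$ then lie in $\frac54R$ and overlap at most $3^{n}$ times. For any cube $E$, Fubini's theorem gives
\begin{align*}
\int_{E}|f_{l+1}|\leq\int_{E+\rho_{l}I}\phi_{l}*|f_{l+1}|=\int_{E+\rho_{l}I}(|f_{l}|+d_{l}).
\end{align*}
We start from $E=\frac54R$ and use this for $l=j+i-1,\dots,j$. All cubes that occur lie in $3R$, because $\frac54+\sum_{l\geq0}8^{-l}<3$. This proves \eqref{eq:mass}.
\end{proof}

Fix $\beta\in(0,n-\alpha)$ with $8^{\beta}\theta<1$, and put $w(Q):=\rho_{Q}^{-\beta}m(Q)$. We call $R\in\D$ a \emph{record cube} if $w(R)>w(R')$ for all $R'\in\D$ with $R'\supsetneq R$. A record cube satisfies $m(R^{\uparrow})<8^{\beta}m(R)$. The first term on the right of \eqref{eq:decay} can thus be absorbed:
\begin{align}\label{eq:record}
m(R)\leq c\big(\delta(R^{\uparrow})+\gamma(R^{\uparrow})\big)\qquad\text{for all record cubes }R.
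\end{align}
Let $\mathscr R_{j}$ be the set of record cubes $R\in\D_{j}$ with $\gamma(R^{\uparrow})>\delta(R^{\uparrow})$, and define
\begin{align*}
N_{j}:=\rho_{j}^{\alpha-n}\sum_{Q\in\D_{j}}m(Q)\one_{Q},\qquad\Gamma_{j}:=\rho_{j}^{\alpha-n}\sum_{R\in\mathscr R_{j}}m(R)\one_{R}.
\end{align*}

\begin{proposition}\label{prop:key}
There are $\sigma\in(1,p')$ and $\varepsilon>0$ such that, for all measurable $H_{j}\geq0$,
\begin{align}\label{eq:key}
\sum_{j}\int N_{j}H_{j}\leq c\,\|f\|_{\lebe^{1}}\sup_{j}\|H_{j}\|_{\lebe^{p',\infty}}+c\sum_{i\geq0}8^{-\varepsilon i}\sum_{j}\int\Gamma_{j}\,M_{\sigma}H_{j+i}.
\end{align}
Moreover, we have the pointwise bound
\begin{align}\label{eq:sumsup}
\sum_{j}\Gamma_{j}\leq c\,\sup_{j}\Gamma_{j}.
\end{align}
\end{proposition}

\begin{proof}
Since $p'=n/\alpha$ and $\beta>0$, we can choose $\sigma\in(1,p')$ so close to $p'$ that $\varepsilon:=\alpha-\frac{n-\beta}{\sigma}>0$.

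Let $m(Q)>0$. As $m\leq\|f\|_{\lebe^{1}}$, the function $w$ tends to zero along the chain of cubes of $\D$ containing $Q$. Hence there is a largest cube $Q^{\sharp}\supset Q$ at which $w$ attains its maximum over this chain, and $Q^{\sharp}$ is a record cube. For a record cube $R\in\D_{j}$ and $i\geq0$ put
\begin{align*}
\mathscr T_{i}(R):=\{Q\in\D_{j+i}\colon m(Q)>0,\ Q^{\sharp}=R\}.
\end{align*}
These families partition $\{Q\in\D\colon m(Q)>0\}$. Every $Q\in\mathscr T_{i}(R)$ has $w(Q)\leq w(R)$, that is, $m(Q)\leq8^{-\beta i}m(R)$. Combining this with \eqref{eq:mass},
\begin{align*}
\Big(\sum_{Q\in\mathscr T_{i}(R)}m(Q)^{\sigma'}\Big)^{1/\sigma'}\leq3^{n}\,8^{-\beta i/\sigma}\big(m(R)+\delta_{i}(R)\big).
\end{align*}
H\"older's inequality, first on each $Q$ and then in the sum, now yields
\begin{align}\label{eq:atom}
\begin{split}
\sum_{Q\in\mathscr T_{i}(R)}\int_{Q}N_{j+i}H_{j+i}&\leq\rho_{j+i}^{\alpha-n/\sigma}\Big(\sum_{Q\in\mathscr T_{i}(R)}m(Q)^{\sigma'}\Big)^{1/\sigma'}\|H_{j+i}\|_{\lebe^{\sigma}(R)}\\
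&\leq3^{n}\,8^{-\varepsilon i}\big(m(R)+\delta_{i}(R)\big)\,h_{i}(R),
\end{split}
\end{align}
where $h_{i}(R):=\rho_{j}^{\alpha}(\fint_{R}H_{j+i}^{\sigma})^{1/\sigma}$. We have to sum \eqref{eq:atom} over all $i$, $j$ and $R$.

If $R\notin\mathscr R_{j}$, then $m(R)\leq c\,\delta(R^{\uparrow})$ by \eqref{eq:record}. By \eqref{eq:Kolmogorov} we have $h_{i}(R)\leq c\sup_{l}\|H_{l}\|_{\lebe^{p',\infty}}$, and \eqref{eq:telescope} gives
\begin{align*}
\sum_{j}\sum_{R\in\D_{j}}\big(\delta(R^{\uparrow})+\delta_{i}(R)\big)\leq c\sum_{j}\sum_{l=j-1}^{j+i-1}\|d_{l}\|_{\lebe^{1}}\leq c\,(1+i)\|f\|_{\lebe^{1}}.
\end{align*}
Since $\sum_{i}(1+i)8^{-\varepsilon i}<\infty$, the first term on the right of \eqref{eq:key} controls all terms $\delta_{i}(R)$ and all terms $m(R)$ with $R\notin\mathscr R_{j}$. For $R\in\mathscr R_{j}$ we use
\begin{align*}
m(R)h_{i}(R)\leq\int_{R}\Gamma_{j}\,M_{\sigma}H_{j+i}.
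\end{align*}
This proves \eqref{eq:key}.

To see \eqref{eq:sumsup}, let $x\in R\in\mathscr R_{j}$ and $x\in R'\in\mathscr R_{j-i}$ with $i\geq0$. Then $w(R')\leq w(R)$, and so $\Gamma_{j-i}(x)\leq8^{-i(n-\alpha-\beta)}\Gamma_{j}(x)$. As $\beta<n-\alpha$, we get $\sum_{l\leq j}\Gamma_{l}(x)\leq c\,\Gamma_{j}(x)$ whenever $\Gamma_{j}(x)>0$. This implies \eqref{eq:sumsup}.
\end{proof}

It remains to compare $N_{j}$ and $\Gamma_{j}$ with the Littlewood-Paley pieces of $f$ and $\LL f$.

\begin{lemma}\label{lem:LP}
Put $g_{\nu}:=2^{-\nu(\alpha+\ell)}|\Delta_{\nu}\LL f|$. Then
\begin{align}\label{eq:LP}
\|f\|_{X^{-\alpha}}\leq c\,\|(N_{j})_{j}\|_{\mathcal X}\qquad\text{and}\qquad\Gamma_{j}\leq c\sum_{\nu}2^{-\alpha|\nu-3j|}Mg_{\nu}.
\end{align}
\end{lemma}

\begin{proof}
Fix an integer $\nu_{0}$ with $2^{\nu_{0}}\geq2\sqrt n$. Given $\nu$, let $j:=\lceil(\nu+\nu_{0})/3\rceil$. On the support of $\widehat{\varphi_{\nu}}$ we have $|\rho_{j}\xi|\leq n^{-1/2}$, whence
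\begin{align*}
\widehat{\Phi_{j}}(\xi)=\int\Phi_{0}(x)\cos(\rho_{j}x\cdot\xi)\dif x\geq\cos1>0.
\end{align*}
Thus $\Delta_{\nu}f=\psi_{\nu}*f_{j}$ with $\widehat{\psi_{\nu}}=\widehat{\varphi_{\nu}}/\widehat{\Phi_{j}}$. Up to dilation by $\rho_{j}$, the kernel $\psi_{\nu}$ is one of three fixed Schwartz functions, so $|\psi_{\nu}|\leq c\,\omega_{\rho_{j}}$. The values of $\omega_{\rho_{j}}(x-\cdot)$ on a cube of $\D_{j}$ are comparable to each other. Therefore
\begin{align*}
2^{-\nu\alpha}|\Delta_{\nu}f|\leq c\,\rho_{j}^{\alpha}\,\omega_{\rho_{j}}*|f_{j}|\leq c\,\omega_{\rho_{j}}*N_{j}.
\end{align*}
Each $j$ arises from three values of $\nu$, and the first claim follows from Lemma~\ref{lem:app}(a).

Next let $Q\in\D_{j}$ and $x,y\in Q$. Put $\Xi:=\Psi*\Phi_{1}$, which is smooth with compact support, and $\Xi_{y}:=\Xi((\cdot-y)/\rho_{j})$. Since $f\in\lebe^{1}$, we have $f=\sum_{\nu}\Delta_{\nu}f$ in $\mathscr S'$. Hence the integral in the definition of $\gamma(Q)$ equals $\sum_{\nu}\int\Xi_{y}\,\Delta_{\nu}\LL f$. If $2^{\nu}\rho_{j}\leq1$, we use $|\Xi_{y}|\leq c\,\rho_{j}^{n}\omega_{\rho_{j}}(\cdot-y)$. If $2^{\nu}\rho_{j}>1$, we replace $\Xi_{y}$ by $\widetilde\Delta_{\nu}\Xi_{y}$, which leaves the integral unchanged. As $\Xi$ is a Schwartz function,
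\begin{align*}
|\widetilde\Delta_{\nu}\Xi_{y}|\leq c_{J}(2^{\nu}\rho_{j})^{-J}\rho_{j}^{n}\,\omega_{\rho_{j}}(\cdot-y)\qquad\text{for every }J>0.
\end{align*}
Taking $J=2\alpha+\ell$, we arrive at
\begin{align}\label{eq:gamma}
\begin{split}
\rho_{j}^{\alpha-n}\gamma(Q)&\leq c\sum_{\nu}(2^{\nu}\rho_{j})^{\alpha+\ell}\min\{1,(2^{\nu}\rho_{j})^{-J}\}Mg_{\nu}(x)\\
&\leq c\sum_{\nu}2^{-\alpha|\nu-3j|}Mg_{\nu}(x).
\end{split}
\end{align}
For $R\in\mathscr R_{j}$, \eqref{eq:record} gives $m(R)\leq c\,\gamma(R^{\uparrow})$. The second claim thus follows from \eqref{eq:gamma} for $Q=R^{\uparrow}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BB}]
As $\sigma<p'$, the operator $M_{\sigma}$ is bounded on $\lebe^{p',r'}$.

Ad \eqref{eq:BBB}. Take the supremum in \eqref{eq:key} over all $(H_{j})$ in the unit ball of $\ell^{q'}(\lebe^{p',r'})$. Together with \eqref{eq:LP} and Young's inequality for sequences, this gives
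\begin{align*}
\|f\|_{\Bes^{-\alpha}_{q}[\lebe^{p,r}]}\leq c\big(\|f\|_{\lebe^{1}}+\|(\Gamma_{j})\|_{\ell^{q}(\lebe^{p,r})}\big)\leq c\big(\|f\|_{\lebe^{1}}+\|(g_{\nu})\|_{\ell^{q}(\lebe^{p,r})}\big).
\end{align*}

Ad \eqref{eq:BBF}. We use \eqref{eq:key} with $H_{j}=H$ for all $j$, where $\|H\|_{\lebe^{p',r'}}\leq1$. By \eqref{eq:sumsup} and \eqref{eq:LP} we have $\sum_{j}\Gamma_{j}\leq c\,M(\sup_{\nu}g_{\nu})$. Hence
\begin{align*}
\|f\|_{\Tri^{-\alpha}_{1}[\lebe^{p,r}]}\leq c\,\Big\|\sum_{j}N_{j}\Big\|_{\lebe^{p,r}}\leq c\big(\|f\|_{\lebe^{1}}+\|\sup_{\nu}g_{\nu}\|_{\lebe^{p,r}}\big),
\end{align*}
as required.
\end{proof}

\subsection{The inequality of the first kind}
Let $\pi$ be the orthogonal projection of $V$ onto $\ker A$, let $\pi^{\perp}:=\mathrm{Id}-\pi$, and let $\B_{0}$ be the restriction of $\B$ to $\ker A$-valued fields. Under \eqref{eq:RE}, the symbol $\B_{0}[\xi]$ has the left inverse
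\begin{align*}
\B_{0}[\xi]^{\dagger}:=(\B_{0}[\xi]^{*}\B_{0}[\xi])^{-1}\B_{0}[\xi]^{*},
\end{align*}
which is smooth off the origin and homogeneous of degree $-k$. With a view to Section~\ref{sec:second}, we prove a little more than \eqref{eq:main}.

\begin{proposition}\label{prop:sum}
Assume \eqref{eq:RE} and \eqref{eq:RC}, and let $0<\alpha<n$ and $p=\frac{n}{n-\alpha}$. If $F\in\hold_{c}^{\infty}(\R^{n};V)$ and $\B F=f+h$ with $f\in\lebe^{1}(\R^{n};W)$, then
\begin{align*}
\|F\|_{X^{k-\alpha}}\leq c\big(\|A[F]\|_{X^{k-\alpha}}+\|f\|_{\lebe^{1}}+\|h\|_{X^{-\alpha}}\big).
\end{align*}
\end{proposition}

\begin{proof}
Since $\pi^{\perp}F$ is a fixed linear function of $A[F]$, Lemma~\ref{lem:app}(b) gives
\begin{align}\label{eq:perp}
\|\B\pi^{\perp}F\|_{X^{-\alpha}}\leq c\,\|\pi^{\perp}F\|_{X^{k-\alpha}}\leq c\,\|A[F]\|_{X^{k-\alpha}}.
\end{align}
We may thus assume $\ker A\neq\{0\}$. Applying the multiplier $\B_{0}[\xi]^{\dagger}$ to $\B_{0}\pi F=\B F-\B\pi^{\perp}F$, we obtain
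\begin{align}\label{eq:elliptic}
\|F\|_{X^{k-\alpha}}\leq c\big(\|A[F]\|_{X^{k-\alpha}}+\|\B F\|_{X^{-\alpha}}\big).
\end{align}
So far only \eqref{eq:RE} has been used. Following \cite[Prop.~4.2]{VS}, set
\begin{align*}
\LL[\xi]:=\det(\B_{0}[\xi]^{*}\B_{0}[\xi])\big(\mathrm{Id}_{W}-\B_{0}[\xi]\B_{0}[\xi]^{\dagger}\big).
\end{align*}
By Cramer's rule this is a homogeneous polynomial, of degree $\ell$ say, and $\ker\LL[\xi]=\B[\xi](\ker A)$ for $\xi\neq0$. Thus $\LL\B\pi F=0$, and $\LL$ is cocancelling by \eqref{eq:RC}. Since $\LL f=\LL(\B\pi^{\perp}F-h)$, Theorem~\ref{thm:BB} and Lemma~\ref{lem:app}(b) yield
\begin{align*}
\|f\|_{X^{-\alpha}}\leq c\big(\|f\|_{\lebe^{1}}+\|\B\pi^{\perp}F\|_{X^{-\alpha}}+\|h\|_{X^{-\alpha}}\big).
\end{align*}
We conclude by \eqref{eq:perp} and \eqref{eq:elliptic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Ad (a)$\Rightarrow$(b). This is Proposition~\ref{prop:sum} with $h=0$.

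Ad (b)$\Rightarrow$(a). By cutting off and Fatou's lemma, \eqref{eq:main} implies
\begin{align}\label{eq:restricted}
\|F\|_{X^{k-\alpha}}\leq c\,\|\B F\|_{\lebe^{1}}\qquad\text{for all }F\in\mathscr S(\R^{n};\ker A).
\end{align}
Suppose that some $e\neq0$ lies in the intersection in \eqref{eq:RC}. The functions $\chi_{J}:=\sum_{|\nu|\leq J}\varphi_{\nu}$ are bounded in $\lebe^{1}$, each being a difference of two $\lebe^{1}$-dilates of one Schwartz function. The formula $\widehat{F_{J}}(\xi):=\mathrm{i}^{-k}\widehat{\chi_{J}}(\xi)\B_{0}[\xi]^{\dagger}e$ defines $F_{J}\in\mathscr S(\R^{n};\ker A)$ with $\B F_{J}=\chi_{J}e$. By \eqref{eq:restricted} and Lemma~\ref{lem:app}(b), $(\chi_{J})$ is bounded in $X^{-\alpha}$. As $\Delta_{\nu}\chi_{J}=\varphi_{\nu}$ for $|\nu|<J$, it follows that $(2^{-\nu\alpha}\varphi_{\nu})_{\nu}\in\mathcal X$.

In the $\Bes$-case this contradicts $q<\infty$, because $\|2^{-\nu\alpha}\varphi_{\nu}\|_{\lebe^{p,r}}$ does not depend on $\nu$. In the $\Tri$-case, $\varphi(0)>0$ gives $\sup_{\nu}2^{-\nu\alpha}|\varphi_{\nu}(x)|\geq c|x|^{-n/p}$, and this function is not in $\lebe^{p,r}$ for $r<\infty$.

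\emph{The excluded spaces.} Minkowski's inequality gives $\lebe^{1}\hookrightarrow\Bes^{-\alpha}_{\infty}[\lebe^{p,r}]$. Moreover, $\sum_{\nu}2^{-\nu\alpha}|\Delta_{\nu}f|\leq c\,|\cdot|^{\alpha-n}*|f|$, so $\lebe^{1}\hookrightarrow\Tri^{-\alpha}_{q}[\lebe^{p,\infty}]$. In both cases \eqref{eq:main} follows from \eqref{eq:elliptic}.

\emph{Necessity of \eqref{eq:RE}.} Let $v\in\ker A\setminus\{0\}$ and $\xi\neq0$ satisfy $\B[\xi]v=0$. After a rotation, $\xi$ points in the direction $x_{1}$; write $x=(x_{1},x')$. Choose non-zero real Schwartz functions $a$ on $\R$ and $b$ on $\R^{n-1}$ with spectra in $\{1\leq|\xi_{1}|\leq2\}$ and $\{|\xi'|\leq1\}$, respectively. For $\lambda\geq1$ put $F_{\lambda}(x):=a(x_{1})b(x'/\lambda)v$. Then $F_{\lambda}=\sum_{\nu=0}^{2}\Delta_{\nu}F_{\lambda}$, and so
\begin{align*}
\|F_{\lambda}\|_{X^{k-\alpha}}\geq c\,\|F_{\lambda}\|_{\lebe^{p,r}}\geq c\,\lambda^{(n-1)/p}.
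\end{align*}
Every non-zero term of $\B F_{\lambda}$ contains a derivative in $x'$, whence $\|\B F_{\lambda}\|_{\lebe^{1}}\leq c\,\lambda^{n-2}$. Thus \eqref{eq:restricted} forces $\frac{n-1}{p}\leq n-2$, that is, $\alpha\geq\frac{n}{n-1}$.
\end{proof}

\subsection{Variations and consequences}\label{sec:variations}
In the first three paragraphs we assume \eqref{eq:RE} and \eqref{eq:RC}, and let $F\in\hold_{c}^{\infty}(\R^{n};V)$.

\emph{Lorentz spaces and lower order derivatives.} For integers $1\leq i\leq\min\{k,n-1\}$ and $1\leq r\leq\infty$, Theorem~\ref{thm:main} and Lemma~\ref{lem:app}(c) give
\begin{align*}
\|D^{k-i}F\|_{\lebe^{\frac{n}{n-i},r}}\leq c\big(\|D^{k-i}A[F]\|_{\lebe^{\frac{n}{n-i},r}}+\|\B F\|_{\lebe^{1}}\big).
\end{align*}
On skew-symmetric fields, the planar curl acts as a rotated gradient, and $\dev\sym\curl$ on $\R^{3}$ acts as the trace-free symmetric gradient of the axial vector, up to sign. Both are elliptic and cancelling (cf.\ \cite{GLVS}). Hence
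\begin{align*}
\|F\|_{\lebe^{2,1}(\R^{2})}&\leq c\big(\|\sym F\|_{\lebe^{2,1}(\R^{2})}+\|\curl F\|_{\lebe^{1}(\R^{2})}\big),\\
\|F\|_{\lebe^{3/2,1}(\R^{3})}&\leq c\big(\|\sym F\|_{\lebe^{3/2,1}(\R^{3})}+\|\dev\sym\curl F\|_{\lebe^{1}(\R^{3})}\big).
\end{align*}

\emph{Fractional Sobolev spaces.} Let $0<s<1$ and $p=\frac{n}{n-1+s}$. With $\alpha=1-s$ and $q=r=p$ in the $\Bes$-scale, we get
\begin{align*}
\|D^{k-1}F\|_{\dot{\sobo}^{s,p}}\leq c\big(\|D^{k-1}A[F]\|_{\dot{\sobo}^{s,p}}+\|\B F\|_{\lebe^{1}}\big).
\end{align*}

\emph{The endpoint $\alpha=n$.} Inequality \eqref{eq:main} also holds in $\Bes^{k-n}_{\infty,q}$ for $1\leq q\leq\infty$. Indeed, $m$ is bounded, so iterating \eqref{eq:decay} gives
\begin{align*}
\sup_{\D_{j}}m\leq c\sum_{i\geq1}\theta^{i-1}\Big(\|d_{j-i}\|_{\lebe^{1}}+\sup_{\D_{j-i}}\gamma\Big).
\end{align*}
The first part of \eqref{eq:LP} and \eqref{eq:gamma} remain valid for $\alpha=n$ and $\mathcal X=\ell^{q}(\lebe^{\infty})$. Taking $\ell^{q}$-norms and using \eqref{eq:telescope} yields \eqref{eq:BBB} in $\Bes^{-n}_{\infty,q}$. The proof of Proposition~\ref{prop:sum} is unchanged.

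\emph{Bounded representatives.} Theorem~\ref{thm:BB} has the following dual form, in which distributions are taken modulo polynomials.

\begin{corollary}\label{cor:dual}
In the setting of Theorem~\ref{thm:BB}, let $Y^{s}$ be $\Bes^{s}_{q'}[\lebe^{p',r'}]$ or $\Tri^{s}_{q'}[\lebe^{p',r'}]$. Then every $W$-valued $u\in Y^{\alpha}$ can be written as $u=v+\LL^{*}z$ with
\begin{align*}
\|v\|_{\lebe^{\infty}}+\|v\|_{Y^{\alpha}}+\|z\|_{Y^{\alpha+\ell}}\leq c\,\|u\|_{Y^{\alpha}}.
\end{align*}
\end{corollary}

\begin{proof}
Normalise $\|u\|_{Y^{\alpha}}=1$. Let $X^{s}$ be the space of the same type with indices $p,q,r$, and let $\mathscr S_{0}$ be the space of Schwartz functions with vanishing moments. For $f\in\mathscr S_{0}$, Theorem~\ref{thm:BB} gives
\begin{align*}
|\langle u,f\rangle|\leq\sum_{\nu}|\langle\Delta_{\nu}u,\widetilde\Delta_{\nu}f\rangle|\leq c\,\|f\|_{X^{-\alpha}}\leq c\big(\|f\|_{\lebe^{1}}+\|\LL f\|_{X^{-\alpha-\ell}}\big).
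\end{align*}
We apply the Hahn-Banach theorem to the graph of $\LL$ in $\lebe^{1}\times(\mathscr S_{0},\|\cdot\|_{X^{-\alpha-\ell}})$. It provides $v$ with $\|v\|_{\lebe^{\infty}}\leq c$ and $z\in\mathscr S_{0}'$ with $|\langle z,g\rangle|\leq c\|g\|_{X^{-\alpha-\ell}}$, such that $u=v+\LL^{*}z$. Test $z$ with finite sums $g=\sum_{\nu}2^{\nu(\alpha+\ell)}\Delta_{\nu}h_{\nu}$, where the $h_{\nu}$ are bounded with compact support. Lemma~\ref{lem:app}(a) gives $\|g\|_{X^{-\alpha-\ell}}\leq c\|(h_{\nu})\|_{\mathcal X}$, and hence $\|z\|_{Y^{\alpha+\ell}}\leq c$. Finally, $\|v\|_{Y^{\alpha}}\leq c$ by Lemma~\ref{lem:app}(b).
\end{proof}

The codifferential on $l$-forms is cocancelling for $1\leq l\leq n-1$. Thus every $l$-form $u\in Y^{\alpha}$ admits $v\in Y^{\alpha}\cap\lebe^{\infty}$ with $\mathrm{d}v=\mathrm{d}u$. This solves the Bourgain-Brezis problem for Hodge systems, as formulated in \cite{Ars2}, in $\Bes^{n/p'}_{p',q'}$ and $\Tri^{n/p'}_{p',q'}$ for all $1<p'<\infty$ and $1\leq q'\leq\infty$. It also covers forms with $Du\in\lebe^{n,\infty}$.

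\section{The inequality of the second kind}\label{sec:second}
We finally allow arbitrary boundary values. Such inequalities are known for $\B=\curl$ \cite{GS,CG,GLN1} and for incompatibilities in $\lebe^{t}$ with $t>1$ \cite{GLN2,LMN}. For general $\B$ and $t=1$, the results of \cite{GLVS} require vanishing traces.

We call $\B$ \emph{reduced $\mathbb C$-elliptic} if $\B_{0}[\xi]$ is injective on the complexification of $\ker A$ for all $\xi\in\mathbb C^{n}\setminus\{0\}$. This implies \eqref{eq:RE} and \eqref{eq:RC}; see \cite{GR} and \cite[\S2.2]{GLVS}. By a theorem of \textsc{Smith} \cite{Smith}, it also implies that
\begin{align}\label{eq:Smith}
D^{J}=\mathbb M\,\B_{0}
\end{align}
for some $J\geq k$ and some homogeneous constant coefficient operator $\mathbb M$ of order $J-k$. On any connected open set, the solutions of $A[\Pi]=0$ and $\B\Pi=0$ then form one and the same finite dimensional space $\mathcal N_{0}$ of polynomials.

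A bounded domain $\Omega$ is a \emph{John domain} if there are $x_{0}\in\Omega$ and $\lambda>0$ such that each $x\in\Omega$ is joined to $x_{0}$ by a unit speed curve $\zeta$ in $\Omega$ with $\zeta(0)=x$ and $\operatorname{dist}(\zeta(\tau),\partial\Omega)\geq\lambda\tau$. Bounded Lipschitz domains are of this kind.

\begin{theorem}[Korn-Maxwell-Sobolev II]\label{thm:second}
Let $\Omega\subset\R^{n}$ be a bounded John domain, $p=\frac{n}{n-1}$ and $1\leq r\leq\infty$. Then the following are equivalent:
\begin{enumerate}[\rm(a)]
\item $\B$ is reduced $\mathbb C$-elliptic.
\item There are $c>0$ and a finite dimensional space $\mathcal N\subset\hold^{\infty}(\Omega;V)$ such that all $F\in\hold^{\infty}(\Omega;V)$ satisfy
\begin{align}\label{eq:second}
\inf_{\Pi\in\mathcal N}\|D^{k-1}(F-\Pi)\|_{\lebe^{p,r}(\Omega)}\leq c\big(\|D^{k-1}A[F]\|_{\lebe^{p,r}(\Omega)}+\|\B F\|_{\lebe^{1}(\Omega)}\big).
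\end{align}
\end{enumerate}
In this case one can take $\mathcal N=\mathcal N_{0}$.
\end{theorem}

We first prove a subcritical estimate on cubes, using the Ne\v{c}as-Lions lemma as in \cite{GS,LMN}. Fix $t\in(1,p)$. Let $\mathcal N_{1}$ be the sum of $\mathcal N_{0}$ and the $V$-valued polynomials of degree at most $k-2$. Every $\Pi\in\mathcal N_{1}$ satisfies $\B\Pi=0$ and $D^{k-1}A[\Pi]=0$.

\begin{lemma}\label{lem:local}
Let $\B$ be reduced $\mathbb C$-elliptic. For every cube $Q$ and every $F\in\hold^{\infty}(\overline{2Q};V)$ there is $\Pi_{Q}\in\mathcal N_{1}$ such that
\begin{align*}
\sum_{i=0}^{k-1}\rho_{Q}^{i-k+1}\Big(\fint_{2Q}|D^{i}(F-\Pi_{Q})|^{t}\Big)^{1/t}\leq c\,e_{Q},
\end{align*}
where $e_{Q}:=\rho_{Q}^{1-n}\int_{2Q}|\B F|+(\fint_{2Q}|D^{k-1}A[F]|^{t})^{1/t}$.
\end{lemma}

\begin{proof}
By scaling, $U:=2Q$ is the open unit cube; all norms are taken over $U$. The lemma of \textsc{Ne\v{c}as} \cite{Necas} states that $\|v\|_{\sobo^{m,t}}\leq c(\|Dv\|_{\sobo^{m-1,t}}+\|v\|_{\sobo^{m-1,t}})$ for all $m\in\Z$. Iterating it $J$ times and using \eqref{eq:Smith}, we obtain for $\ker A$-valued $v$
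\begin{align*}
\|v\|_{\sobo^{k-1,t}}\leq c\big(\|D^{J}v\|_{\sobo^{k-1-J,t}}+\|v\|_{\sobo^{k-2,t}}\big)\leq c\big(\|\B v\|_{\sobo^{-1,t}}+\|v\|_{\sobo^{k-2,t}}\big).
\end{align*}
The embedding $\sobo^{k-1,t}\hookrightarrow\sobo^{k-2,t}$ is compact, so the usual contradiction argument gives $\inf_{\Pi\in\mathcal N_{0}}\|v-\Pi\|_{\sobo^{k-1,t}}\leq c\|\B v\|_{\sobo^{-1,t}}$. We take $v=\pi F$. Since $t'>n$, we have $\lebe^{1}\hookrightarrow\sobo^{-1,t}$, and thus
\begin{align*}
\|\B\pi F\|_{\sobo^{-1,t}}\leq c\big(\|\B F\|_{\lebe^{1}}+\|D^{k-1}\pi^{\perp}F\|_{\lebe^{t}}\big)\leq c\,e_{Q}.
\end{align*}
The remaining part $\pi^{\perp}F$ is handled by Poincar\'e's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Ad (b)$\Rightarrow$(a). Suppose that $\B_{0}[\xi]v=0$ for some non-zero complex $\xi$ and $v$. The right-hand side of \eqref{eq:second} vanishes for the real and imaginary parts of $e^{\tau\xi\cdot x}v$, $\tau>0$. Their derivatives of order $k-1$ must therefore lie in $D^{k-1}\mathcal N$. But they span an infinite dimensional space.

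Ad (a)$\Rightarrow$(b). Let $E$ be the bracket on the right of \eqref{eq:second}, which we may assume finite. Take a Whitney decomposition $\mathscr W$ of $\Omega$ so fine that $\overline{2Q}\subset\Omega$ for all $Q\in\mathscr W$, and that cubes with intersecting doubles have comparable size. Then $\mathscr W$ splits into finitely many subfamilies, in each of which the cubes $2Q$ are disjoint. Following the John curves, we find $Q_{0}\in\mathscr W$ and $\Lambda\geq2$ such that every $Q\in\mathscr W$ is reached by a chain $Q_{0},\dots,Q_{m}=Q$ of distinct cubes of $\mathscr W$, in which consecutive cubes touch and $Q\subset\Lambda Q_{i}$ for all $i$. Let $\Pi_{Q}$ and $e_{Q}$ be as in Lemma~\ref{lem:local}, and put $s:=\frac{nt}{n-t}>p$.

\emph{Step 1. A summation principle.} Suppose that the functions $Y_{Q}$ vanish off $\Lambda Q$ and satisfy $\|Y_{Q}\|_{\lebe^{s}}\leq c\,e_{Q}|Q|^{1/s}$. We claim that
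\begin{align}\label{eq:summation}
\Big\|\sum_{Q\in\mathscr W}|Y_{Q}|\Big\|_{\lebe^{p,r}}\leq c\,E.
\end{align}
We argue by duality, as in \cite{Bojarski}. Let $H\geq0$ with $\|H\|_{\lebe^{n,r'}}\leq1$. Since $s'<n$, H\"older's inequality and \eqref{eq:Kolmogorov} give
\begin{align*}
\sum_{Q}\int|Y_{Q}|H&\leq c\sum_{Q}e_{Q}|Q|\Big(\fint_{\Lambda Q}H^{s'}\Big)^{1/s'}\\
&\leq c\sum_{Q}\int_{2Q}|\B F|+c\int_{\Omega}M_{t}\big(\one_{\Omega}D^{k-1}A[F]\big)\,M_{s'}H\leq c\,E.
\end{align*}
In the last step we used that $M_{t}$ is bounded on $\lebe^{p,r}$ and $M_{s'}$ on $\lebe^{n,r'}$.

\emph{Step 2. The local oscillations.} Let $\mathscr W'\subset\mathscr W$ be finite with disjoint doubles. Choose $\eta_{Q}\in\hold_{c}^{\infty}(2Q;[0,1])$ with $\eta_{Q}=1$ on $Q$ and $|D^{i}\eta_{Q}|\leq c\rho_{Q}^{-i}$ for $i\leq k$. Put
\begin{align*}
\widetilde F:=\sum_{Q\in\mathscr W'}\eta_{Q}(F-\Pi_{Q})\in\hold_{c}^{\infty}(\R^{n};V).
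\end{align*}
By the Leibniz rule, $D^{k-1}A[\eta_{Q}(F-\Pi_{Q})]$ differs from $\eta_{Q}D^{k-1}A[F]$ by terms bounded by $c\rho_{Q}^{i-k+1}|D^{i}(F-\Pi_{Q})|\one_{2Q}$ with $i\leq k-2$. By Lemma~\ref{lem:local} and Sobolev's inequality, these terms are admissible in Step~1. Hence $\|D^{k-1}A[\widetilde F]\|_{\lebe^{p,r}}\leq cE$.

Similarly, $\B(\eta_{Q}(F-\Pi_{Q}))=\eta_{Q}\B F+b_{Q}$, where $b_{Q}$ is supported in $2Q$ and
\begin{align*}
\Big(\fint_{2Q}|b_{Q}|^{t}\Big)^{1/t}\leq c\,\frac{e_{Q}}{\rho_{Q}},\qquad\int b_{Q}=-\int\eta_{Q}\B F.
\end{align*}
Let $\overline b_{Q}:=\one_{2Q}\fint_{2Q}b_{Q}$, so that $\|\overline b_{Q}\|_{\lebe^{1}}\leq\int_{2Q}|\B F|$. By the theorem of \textsc{Bogovski\u{\i}} \cite{Bogovskii}, applied to each component, there is $Y_{Q}\in\sobo_{0}^{1,t}(2Q)$ with $\di Y_{Q}=b_{Q}-\overline b_{Q}$ and $\|DY_{Q}\|_{\lebe^{t}}\leq c\|b_{Q}\|_{\lebe^{t}}$. We extend $Y_{Q}$ by zero. Sobolev's inequality shows that it is admissible in Step~1. Therefore
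\begin{align*}
\B\widetilde F=f+\di Y,\qquad f:=\sum_{Q\in\mathscr W'}(\eta_{Q}\B F+\overline b_{Q}),\qquad Y:=\sum_{Q\in\mathscr W'}Y_{Q},
\end{align*}
with $\|f\|_{\lebe^{1}}+\|Y\|_{\lebe^{p,r}}\leq cE$.

We apply Proposition~\ref{prop:sum} in the $\Tri$-scale with $\alpha=1$, $q=2$ and $h=\di Y$. In view of Lemma~\ref{lem:app}, it gives $\|D^{k-1}\widetilde F\|_{\lebe^{p,r}}\leq cE$, with $c$ independent of $\mathscr W'$. Exhausting each of the finitely many subfamilies of $\mathscr W$, we conclude that
\begin{align}\label{eq:osc}
\Big\|\sum_{Q\in\mathscr W}\one_{Q}|D^{k-1}(F-\Pi_{Q})|\Big\|_{\lebe^{p,r}}\leq c\,E.
\end{align}

\emph{Step 3. Chaining.} If $Q_{i}$ and $Q_{i+1}$ touch, then $2Q_{i}\cap2Q_{i+1}$ contains a cube of comparable size. All norms on polynomials of bounded degree are equivalent, so Lemma~\ref{lem:local} yields
\begin{align*}
\sup_{\Lambda Q_{i}}|D^{k-1}(\Pi_{Q_{i+1}}-\Pi_{Q_{i}})|\leq c\,(e_{Q_{i}}+e_{Q_{i+1}}).
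\end{align*}
Summing along the chain of $Q$, we find
\begin{align*}
|D^{k-1}(\Pi_{Q}-\Pi_{Q_{0}})|\leq c\sum_{Q'\in\mathscr W}e_{Q'}\one_{\Lambda Q'}\qquad\text{on }Q.
\end{align*}
By \eqref{eq:summation} and \eqref{eq:osc}, $\|D^{k-1}(F-\Pi_{Q_{0}})\|_{\lebe^{p,r}(\Omega)}\leq cE$. Since $D^{k-1}\mathcal N_{1}=D^{k-1}\mathcal N_{0}$, this proves \eqref{eq:second} with $\mathcal N=\mathcal N_{0}$.
\end{proof}

\begin{openquestion}
Theorem~\ref{thm:main} shows that reduced ellipticity is necessary only for $\alpha<\frac{n}{n-1}$, and some restriction of this kind is unavoidable (cf.\ \cite[\S5]{VS}). For instance, $\|u\|_{\lebe^{2}}^{2}\leq\|\partial_{1}\partial_{2}u\|_{\lebe^{1}}\|\partial_{3}\partial_{4}u\|_{\lebe^{1}}$ on $\hold_{c}^{\infty}(\R^{4})$, although $(\partial_{1}\partial_{2},\partial_{3}\partial_{4})$ is not elliptic. Which pairs $(A,\B)$ violating \eqref{eq:RE} satisfy \eqref{eq:main} for a given $\alpha\geq\frac{n}{n-1}$?
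\end{openquestion}

\section*{Appendix}
The following facts are standard. We indicate the proofs because the endpoint values of $q$ and $r$ are needed above.

\begin{lemma}\label{lem:app}
Let $1<p<\infty$ and $1\leq q,r\leq\infty$.
\begin{enumerate}[\rm(a)]
\item For any numbers $\tau_{\nu}>0$ we have $\|(\omega_{\tau_{\nu}}*|h_{\nu}|)_{\nu}\|_{\mathcal X}\leq c\|(h_{\nu})_{\nu}\|_{\mathcal X}$, with $c$ independent of $(\tau_{\nu})$.
\item A Fourier multiplier which is smooth off the origin and homogeneous of degree $a$ maps $X^{s}$ boundedly to $X^{s-a}$.
\item We have $\|u\|_{\Tri^{0}_{2}[\lebe^{p,r}]}\simeq\|u\|_{\lebe^{p,r}}$ for $u\in\lebe^{p,r}$, and $\|u\|_{\Tri^{m}_{2}[\lebe^{p,r}]}\simeq\|D^{m}u\|_{\lebe^{p,r}}$ for $u\in\mathscr S$ and $m\in\mathbb N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Ad (a). We have $\omega_{\tau}*|h|\leq c\,Mh$. This settles the cases $\mathcal X=\ell^{q}(\lebe^{p,r})$ and $\mathcal X=\lebe^{p,r}(\ell^{\infty})$. For $\lebe^{p,r}(\ell^{q})$ with $1<q<\infty$, use the Fefferman-Stein inequality \cite{FS} and real interpolation in $p$. For $q=1$, test with $H\geq0$ and note that
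\begin{align*}
\int\sum_{\nu}(\omega_{\tau_{\nu}}*|h_{\nu}|)H\leq c\int\sum_{\nu}|h_{\nu}|\,MH.
\end{align*}

Ad (b). If $T$ is the multiplier, then $\Delta_{\nu}Tu=T\widetilde\Delta_{\nu}\Delta_{\nu}u$, and the kernel of $T\widetilde\Delta_{\nu}$ is bounded by $c\,2^{\nu a}\omega_{2^{-\nu}}$. Now apply (a).

Ad (c). The first equivalence follows from the Littlewood-Paley theorem by real interpolation. The second follows from the first and (b), which also holds with the same proof for $\mathcal X=\ell^{q}(\lebe^{\infty})$, as used at the endpoint $\alpha=n$.
\end{proof}

\end{document}
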